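\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title[Integral abelianizations of derivation Lie algebras]
{Integral abelianizations of derivation Lie algebras
of the free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Der}{\mathop{\mathrm{Der}}\nolimits}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ag}{\mathfrak{a}_g}
\newcommand{\az}{\mathfrak{a}_{g,\Z}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}

\begin{document}

\begin{abstract}
We determine over $\Z$ the abelianizations of the derivation Lie algebra
of the free associative algebra and of its positive part,
in all degrees and for every rank $n\ge 2$.
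The positive part is generated by $n^3+n^2$ elements of degrees $1$ and $2$.
This removes the stable range from a theorem of Morita, Sakasai and Suzuki
and solves a problem of Morita in every rank.
We also determine the stable abelianization of the Lie algebra of
symplectic derivations over $\Z$. It was known to vanish rationally,
and it turns out to be a sum of Tate cohomology groups of cyclic groups.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}\label{sec:intro}

Let $H_n$ be a free abelian group with basis $x_1,\ldots,x_n$, and let
$T(H_n)$ be its tensor algebra without constant terms.
The derivations of $T(H_n)$ form a graded Lie algebra $\Der(T(H_n))$ over $\Z$,
and those of positive degree form an ideal $\Der^+(T(H_n))$.
When $H_{2g}$ carries the standard symplectic form, the derivations
which kill the symplectic class form a Lie subalgebra $\az$.
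Its rational form $\ag=\az\otimes\Q$ is the associative case of
Kontsevich's formal symplectic geometry \cite{kontsevich}.

Morita, Sakasai and Suzuki \cite[Theorem 1.1 (i), (iii)]{mss} proved that
\[
\lim_{n\to\infty}H_1(\Der(T(H_n)))\cong\Z,\qquad
\lim_{g\to\infty}H_1(\ag)=0 .
\]
For the first statement, they showed that $\Der^+(T(H_n))$ needs no generator
of degree $k$ when $3\le k\le n$.
Powell \cite{powell} and Dotsenko \cite{dotsenko} later studied
the subalgebra generated in degree $1$ and the higher homology,
for general operads. These results are also stable ones.
For a fixed $n$ they do not decide whether $\Der^+(T(H_n))$ is finitely
generated. That question was posed by Morita \cite[Problem 13]{morita}
and recorded as open in \cite[Section 1]{mss}.

Our main result shows that no stable range is needed.

\begin{thm}\label{thm:main}
For every $n\ge 2$, we have
\begin{align*}
&\mathrm{(i)}\quad H_1(\Der^+(T(H_n)))\cong
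(H_n^*\otimes H_n^{\otimes 2})\oplus H_n^{\otimes 2},\\
&\mathrm{(ii)}\quad H_1(\Der(T(H_n)))\cong\Z .
\end{align*}
The two summands in $\mathrm{(i)}$ have degrees $1$ and $2$.
In particular, $\Der^+(T(H_n))$ is finitely generated over $\Z$,
and the least number of generators is $n^3+n^2$.
\end{thm}

The hypothesis on $n$ is optimal, since for $n=1$ neither abelianization is
finitely generated (see Remark \ref{rem:rankone}).

The stable argument writes a monomial as a bracket with the help of
a letter which does not occur in a suitable part of it.
In large degree there may be no such letter.
We use instead an increasing induction on the total length of two powers
of a single letter. One step of this induction is modeled on Higgins' proof
of the Nagata--Higman theorem (see \cite[Appendix C]{jacobson}).

Our second result is the integral form of the symplectic statement.
We denote by $M(q,l)$ the number of aperiodic cyclic words of length $l$
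in $q$ letters, and by $H_1(\ \cdot\ )_k$ the part of degree $k$.

\begin{thm}\label{thm:symp}
If $k\ge 0$ and $g\ge k+3$, then
\[
H_1(\az)_k\cong
\widehat{H}^0\big(\Z/(k+2);H_{2g}^{\otimes(k+2)}\big)\cong
\bigoplus_{d\mid k+2}(\Z/d)^{M(2g,(k+2)/d)},
\]
where $\widehat{H}^0$ is Tate cohomology for the cyclic permutation action.
If moreover $k\ge 3$, then $H_1(\az^+)_k$ is isomorphic to the same group.
\end{thm}

Thus the stable abelianization of $\az$ is a torsion group which is
non-zero in every degree. Tensoring with $\Q$ recovers
\cite[Theorems 1.1 (iii) and 5.1]{mss}.
The reduction to chains of chords in our proof follows \cite[Section 5]{mss}.
The last step of that paper uses division by an odd integer,
and we replace it by an integral argument.
For the related chord diagrams which present the coinvariants of the
Steinberg module of the mapping class group, the reduction to a chain is due to
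Broaddus \cite{broaddus}, and the integral vanishing of the chain is due to
Church, Farb and Putman \cite{cfp}.

\section{Graded Lie algebras and their abelianizations}\label{sec:prelim}

Let $\mathfrak{g}=\bigoplus_{k\ge 0}\mathfrak{g}(k)$ be a graded Lie algebra
over $\Z$, and put $\mathfrak{g}^+=\bigoplus_{k\ge 1}\mathfrak{g}(k)$.
The abelianization $H_1(\mathfrak{g})=\mathfrak{g}/[\mathfrak{g},\mathfrak{g}]$
is graded, and for $k\ge 1$ the group $H_1(\mathfrak{g})_k$ is a quotient of
$H_1(\mathfrak{g}^+)_k$. By induction on the degree, a set of homogeneous
elements generates the Lie algebra $\mathfrak{g}^+$ if and only if its image
generates the group $H_1(\mathfrak{g}^+)$.

The degree $k$ part of $\Der(T(H_n))$ is $H_n^*\otimes H_n^{\otimes(k+1)}$.
In degrees at most $2$, the abelianizations are already known in all ranks.

\begin{thm}[{\cite[Theorem 3.1 (1) and Corollary 3.3]{mss}}]\label{thm:low}
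Let $n\ge 2$.

\noindent
$(1)$ The contraction
$f\otimes u_1\otimes u_2\otimes u_3\mapsto f(u_2)\,u_1\otimes u_3$
induces an isomorphism $H_1(\Der^+(T(H_n)))_2\cong H_n^{\otimes 2}$.

\noindent
$(2)$ The group $H_1(\Der(T(H_n)))_k$ is $\Z$ for $k=0$ and is zero for $k=1,2$.
\end{thm}

From now on we omit tensor signs and write monomials as words.
Words may be empty. We denote the empty word by $1$ and the length of a word
$w$ by $|w|$. A \emph{factor} of a word is a block of consecutive letters.

\section{Derivation Lie algebra of the free associative algebra
in every rank}\label{sec:associative}

In this section we prove the following.

\begin{thm}\label{thm:vanish}
If $n\ge 2$ and $k\ge 3$, then $H_1(\Der^+(T(H_n)))_k=0$.
\end{thm}

We call $x_1,\ldots,x_n$ the \emph{letters}. For a non-empty word $w$ and a
letter $z$, let $w\partial_z$ be the derivation which sends $z$ to $w$ and
the other letters to $0$. These \emph{monomials} form a basis of
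$\Der(T(H_n))$, and $w\partial_z$ has degree $|w|-1$.
We write $\equiv$ for equality in $H_1(\Der^+(T(H_n)))$.
The bracket $[s\partial_z,t\partial_{z'}]$ gives the relation
\begin{equation}\label{eq:basic}
\big((s\partial_z)(t)\big)\partial_{z'}\equiv
\big((t\partial_{z'})(s)\big)\partial_z
\qquad(|s|,|t|\ge 2).
\end{equation}
Here $(s\partial_z)(t)$ is the sum of the words obtained by replacing one
occurrence of $z$ in $t$ with $s$.

The \emph{multidegree} of $w\partial_z$ is the vector in $\Z^n$ whose $i$-th
entry is the number of occurrences of $x_i$ in $w$, decreased by $1$ if $z=x_i$.
Multidegrees add under the bracket. Reversing all words defines an automorphism
of $\Der(T(H_n))$ which preserves multidegrees. We call it the \emph{mirror}.

Fix a multidegree whose entries have sum $k\ge 3$, and let $Q$ be the
corresponding summand of $H_1(\Der^+(T(H_n)))_k$. We have to show that $Q=0$.
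Let $m$ be the smallest entry of the multidegree, and let $x$ be a letter at
which it is attained. Since $n\ge 2$, we have $m\le k/2$, and so $k-m\ge 2$.
In the rest of this section, $y$ always denotes a letter different from $x$.
The group $Q$ is generated by monomials of two kinds:
\begin{itemize}
\item $w\partial_x$, where $w$ has $m+1$ occurrences of $x$ and at least
two occurrences of other letters;
\item $w\partial_y$, where $w$ has $m$ occurrences of $x$ and at least
three occurrences of other letters.
\end{itemize}
A word is called \emph{$x$-free} if $x$ does not occur in it.
We begin with some monomials which can be treated directly.

\begin{lem}\label{lem:direct}
Let $u$ and $v$ be $x$-free words, and let $a,b\ge 0$.

\noindent
$(1)$ If $|u|\ge 2$ and $a+b\ge 1$, then $x^aux^b\partial_x\equiv 0$.

\noindent
$(2)$ If $|v|\ge 1$ and $a+b\ge 2$, then $x^ayx^bv\,\partial_x\equiv 0$.
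\end{lem}

\begin{proof}
(1) This monomial is the bracket $[u\partial_y,\,x^ayx^b\partial_x]$.

(2) We use induction on $b$, for all $a$, $y$ and $v$ simultaneously.
The case $b=0$ is contained in (1).
Let $b\ge 1$ and put $t=x^ayx^{b-1}$, so that $|t|\ge 2$.
We apply \eqref{eq:basic} first to the pair $xv\partial_y$, $ty\partial_x$
and then to the pair $t\partial_x$, $xyv\partial_y$. This gives
\[
(x^{a+1}vx^{b-1}y+x^ayx^bv)\partial_x
\equiv tyv\,\partial_y
\equiv x^{a+1}yvx^{b-1}\partial_x .
\]
The last term vanishes by (1). It remains to show that
$x^{a+1}vx^{b-1}y\,\partial_x\equiv 0$.
If $v$ is a letter, this is the induction hypothesis.
If $|v|\ge 2$, it follows from the induction hypothesis and the equality
\[
[v\partial_y,\,x^{a+1}yx^{b-1}y\,\partial_x]
=(x^{a+1}vx^{b-1}y+x^{a+1}yx^{b-1}v)\partial_x .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:small}
If $m\le 0$, then $Q=0$.
\end{lem}

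\begin{proof}
If $m<0$, each generator has the form $ys\partial_x$ with $s$ an $x$-free word
of length $k$, and it is equal to $[s\partial_x,\,yx\partial_x]$.

Let $m=0$. A generator of the first kind has the form $uxv\partial_x$, where
$u,v$ are $x$-free and $|u|+|v|=k\ge 3$.
By the mirror we may assume that $|u|\ge 2$. Then
\[
[u\partial_x,\,xxv\partial_x]=(uxv+xuv)\partial_x ,
\]
so $uxv\partial_x\equiv 0$ by Lemma \ref{lem:direct} (1).
A generator of the second kind has the form $zs\partial_y$, where $z$ is a
letter and $zs$ is $x$-free. The relation \eqref{eq:basic} for the pair
$s\partial_x$, $zx\partial_y$ rewrites it in terms of generators of the
first kind.
\end{proof}

From now on we assume that $m\ge 1$.

\begin{definition}\label{def:levels}
For $N\ge 1$, let $\YY_N$ be the subgroup of $Q$ generated by the monomials,
of our fixed multidegree, which can be written as
\[
p\,x^a\,u\,x^b\,q\,\partial_y\qquad(y\ne x,\ a+b=N).
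\]
Let $\XX_N$ be the subgroup generated by those which can be written as
\[
x^a\,u\,x^b\,v\,\partial_x\quad\text{or}\quad
v\,x^b\,u\,x^a\,\partial_x\qquad(a+b=N).
\]
Here $a,b\ge 0$, and $p,q,u,v$ are arbitrary words, which may be empty and
may contain $x$.
\end{definition}

Both subgroups are invariant under the mirror. Note that in the definition
of $\XX_N$ one of the two powers is required to lie at an end of the word.

\begin{lem}\label{lem:Y}
For every $N\ge 1$, we have $\YY_N\subset\YY_{N+1}+\XX_{N+1}$.
\end{lem}

\begin{proof}
Take a generator $px^aux^bq\,\partial_y$ of $\YY_N$.
For $0\le i\le N$, let $W_i$ be the class of $px^iux^{N-i}q\,\partial_y$ in
$Q/(\YY_{N+1}+\XX_{N+1})$. We have to show that $W_a=0$.

Let $0\le j\le N$, and suppose that the words
\[
s=x^ju,\qquad t=px^{N+1-j}q
\]
both have length at least $2$. Consider \eqref{eq:basic} for the pair
$s\partial_x$, $t\partial_y$.
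On the left hand side, the replacements inside the factor $x^{N+1-j}$ of $t$
contribute $W_j+\cdots+W_N$.
A replacement inside $p$ or $q$ gives a word with disjoint factors $x^j$ and
$x^{N+1-j}$, and hence a term in $\YY_{N+1}$.
The right hand side is
\[
\sum_{u=u'yu''}x^j\,(u'p)\,x^{N+1-j}\,(qu'')\,\partial_x ,
\]
which belongs to $\XX_{N+1}$.
The same argument applies to $s=ux^j$. Therefore
\begin{equation}\label{eq:tails}
W_j+W_{j+1}+\cdots+W_N=0,\qquad W_0+W_1+\cdots+W_{N-j}=0 .
\end{equation}

(Case 1) Suppose that $|u|\ge 2$ and $a,b\ge 1$.
Then \eqref{eq:tails} holds for $0\le j\le N-1$, and
\[
W_a=(W_a+\cdots+W_N)+(W_0+\cdots+W_{N-b})-(W_0+\cdots+W_N)=0 .
\]

(Case 2) Suppose that $|u|=1$. The word $pq$ is not empty, because our
generator has at least three occurrences of letters other than $x$.
Hence \eqref{eq:tails} holds for $1\le j\le N$.
The first family of equalities gives $W_N=\cdots=W_1=0$,
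and the second one for $j=N$ gives $W_0=0$.

(Case 3) In the remaining case, $u$ is empty or $ab=0$.
Then $x^N$ is a proper factor of the word. We rewrite the generator with
$\{a,b\}=\{N,0\}$ and with $u$ a letter adjacent to this factor.
Now Case 2 applies.
\end{proof}

\begin{lem}\label{lem:X}
For every $N\ge 1$, we have $\XX_N\subset\YY_N+\XX_{N+1}$.
\end{lem}

\begin{proof}
Fix $a,b\ge 0$ with $a+b=N$. For a monomial $x^aux^bv\,\partial_x$ of our
multidegree, write $\cl{u,v}$ for its class in $Q/(\YY_N+\XX_{N+1})$,
and extend this notation linearly.
By the mirror, it suffices to show that all $\cl{u,v}$ vanish.
We use two relations.
\begin{itemize}
\item[(A)] $\cl{u,v}=0$ if $u$ begins or ends with $x$, or if $v$ begins
with $x$.
\item[(B)] $\cl{Du,v}+\cl{u,Dv}=0$ if $D=s\partial_y$ with $|s|\ge 2$
and $uv$ is not empty.
\end{itemize}
In the situation of (A), the monomial belongs to $\XX_{N+1}$.
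For (B), put $t=x^aux^bv$, so that $|t|\ge 2$, and apply \eqref{eq:basic} to the
pair $s\partial_y$, $t\partial_x$. Every word on the right hand side has $t$
as a factor, so this side belongs to $\YY_N$.

Now consider $\cl{u,v}$, and recall that $|u|+|v|\ge 2$.
If $u$ is empty, then (B) for $D=v\partial_y$ and the pair $(1,y)$ gives
$\cl{1,v}=0$. If $u=x$, then (A) applies.
If $|u|\ge 2$, then (B) for $D=u\partial_y$ and the pair $(y,v)$ gives
$\cl{u,v}=-\cl{y,Dv}$.
Thus it suffices to treat $\cl{y,v}$, where $v$ is not empty.

If $v$ is $x$-free, then $N=m+1\ge 2$, and $\cl{y,v}=0$ by
Lemma \ref{lem:direct} (2).
Otherwise write $v=v_0xh$ with $v_0$ an $x$-free word.
We use induction on $|v_0|$.
If $v_0$ is empty, then (A) applies, so assume that it is not.

If $h$ is empty, then (B) for $D=v\partial_y$ and the pair $(y,y)$ gives
$\cl{y,v}=-\cl{v,y}$. This vanishes by (A), since $v$ ends with $x$.

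If $h$ is not empty, then (B) for $D=xh\partial_y$ and the pair $(y,v_0y)$ gives
\[
\cl{xh,v_0y}+\cl{y,(Dv_0)y}+\cl{y,v}=0 .
\]
The first term vanishes by (A). Every word in $(Dv_0)y$ contains $x$, and its
first $x$ is preceded by fewer than $|v_0|$ letters.
So the second term vanishes by induction, and $\cl{y,v}=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:vanish}$]
By Lemma \ref{lem:small}, we may assume that $m\ge 1$.
Then the word of every generator contains $x$, so $Q=\XX_1+\YY_1$.
Lemmas \ref{lem:Y} and \ref{lem:X} give
\[
\XX_N+\YY_N\subset\XX_{N+1}+\YY_{N+1}\qquad(N\ge 1).
\]
All our words have length $k+1$, so $\XX_N=\YY_N=0$ for $N>k+1$. Hence $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Theorem \ref{thm:vanish}, both abelianizations vanish in all degrees
$k\ge 3$. The degree $1$ part of $H_1(\Der^+(T(H_n)))$ is
$H_n^*\otimes H_n^{\otimes 2}$, and Theorem \ref{thm:low} gives the remaining
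parts. This proves (i) and (ii). The group in (i) is free abelian of rank
$n^3+n^2$, so the last assertion follows from the criterion for generation in
Section \ref{sec:prelim}.
\end{proof}

\begin{remark}\label{rem:rankone}
For $n=1$, the elements $e_i=x_1^{i+1}\partial_{x_1}$ satisfy
$[e_i,e_j]=(j-i)e_{i+j}$. The coefficient is even whenever $i+j$ is even.
Hence both abelianizations surject onto $\Z/2$ in every positive even degree.
So $\Der^+(T(H_n))$ is finitely generated over $\Z$ exactly when $n\ge 2$.
\end{remark}

\section{Symplectic derivation Lie algebra over the integers}\label{sec:symp}

Let $H=H_{2g}$ have a symplectic basis $a_1,\ldots,a_g,b_1,\ldots,b_g$ for the
form $\mu$, so that $\mu(a_i,b_j)=\delta_{ij}$.
In this section a \emph{letter} is one of the elements $\pm a_i,\pm b_i$,
and we call $i$ its \emph{index}. Let $z\mapsto\bar z$ be the linear map with
$\bar a_i=b_i$ and $\bar b_i=-a_i$.
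For every letter $z$ we have $\mu(z,\bar z)=1$ and $\bar{\bar z}=-z$.

The form $\mu$ identifies $H$ with its dual over $\Z$.
As in \cite[Section 5]{mss}, a derivation kills $\sum_i(a_ib_i-b_ia_i)$
exactly when the corresponding tensor is cyclically invariant. Thus
\[
\az(k)=\big(H^{\otimes(k+2)}\big)^{\Z/(k+2)} .
\]
For a word $w$ of length $k+2$, the \emph{spider} $S(w)$ is the sum of its
$k+2$ cyclic rotations. The bracket of two spiders is given by
\begin{equation}\label{eq:spider}
[S(u),S(v)]=\sum_{u=u'zu''}\ \sum_{v=v'tv''}\mu(z,t)\,S(u''u'v''v'),
\end{equation}
where $z$ and $t$ run over the letters of $u$ and $v$
(see \cite[Section 5]{mss}, and also \cite{kl}).
Let $\mathfrak{s}(k)\subset\az(k)$ be the subgroup generated by spiders.
By the definition of Tate cohomology,
\[
\az(k)/\mathfrak{s}(k)=\widehat{H}^0\big(\Z/(k+2);H^{\otimes(k+2)}\big).
\]

\begin{lem}\label{lem:tate}
For all $g\ge 1$ and $k\ge 0$, we have
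\[
\az(k)/\mathfrak{s}(k)\cong\bigoplus_{d\mid k+2}(\Z/d)^{M(2g,(k+2)/d)},
\]
and the degree $k$ part of $[\az,\az]$ is contained in $\mathfrak{s}(k)$.
\end{lem}

\begin{proof}
For a word $w$ in the basis elements, let $d(w)$ be the number of rotations
which fix it. The orbit sums $S(w)/d(w)$, one for each cyclic word, form a
basis of $\az(k)$. This gives the first assertion.
In \eqref{eq:spider}, the rotations fixing $u$ and those fixing $v$ act freely
on the pairs of positions and do not change the summand.
Hence $[S(u)/d(u),S(v)/d(v)]$ is an integral combination of spiders.
\end{proof}

From now on we assume that $g\ge k+3$.
Let $B$ be the degree $k$ part of $[\az^+,\az^+]$ if $k\ge 3$, and that of
$[\az,\az]$ if $k\le 2$. In both cases $B$ is invariant under $\az(0)$.
We write $\cl{w}$ for the class of $S(w)$ in $\mathfrak{s}(k)/B$, and we read
words cyclically. By Lemma \ref{lem:tate}, Theorem \ref{thm:symp} will follow
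once we show that $\cl{w}=0$ for every word $w$ of length $k+2$.

A letter is \emph{new} for $w$ if its index does not occur in $w$.
New letters always exist, by the assumption on $g$.

\begin{definition}
A word is \emph{simple} if no two of its letters are equal up to sign.
In a simple word, two letters with the same index are the \emph{ends} of a
\emph{chord}, and the remaining letters are \emph{unpaired}.
If $z$ is an end of a chord, we denote the other end by $z'$.
A factor is \emph{closed} if no chord has exactly one end in it.
\end{definition}

\begin{lem}\label{lem:simple}
If $\cl{w}=0$ for all simple words $w$, then $\cl{w}=0$ for all words $w$.
\end{lem}

\begin{proof}
We use downward induction on the number of basis elements which occur in $w$
up to sign. We may assume that $w$ is a word in the basis elements and that
$z$ occurs in it at least twice. Replace one occurrence of $z$ by a new letter
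$c$, and call the result $w_1$.
By \eqref{eq:spider}, the bracket $[S(z\bar c),S(w_1)]$ is the sum of $-S(w)$ and
of the spiders obtained from $w_1$ by replacing one occurrence of $\pm\bar z$
with $\pm\bar c$. These last words, as well as $w_1$, involve more basis
elements than $w$. Hence their spiders lie in $B$, and so does $S(w)$.
\end{proof}

We now argue by induction on the number $r$ of chords.
In the rest of this section all words are simple, and
\emph{we assume that $\cl{w}=0$ for all words with fewer than $r$ chords}.
The following lemmas concern words with $r$ chords.

\begin{lem}\label{lem:relabel}
The class $\cl{w}$ does not change if the ends $(z,\bar z)$ of the chords
are replaced with other pairs $(c,\bar c)$, provided that the resulting word is
simple and its chords occupy the same positions.
Interchanging the two ends of one chord changes the sign of $\cl{w}$.
\end{lem}

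\begin{proof}
Let $w=zU\bar zV$, and let $c$ be new. The word $cU\bar zV$ has $r-1$ chords, so
\[
[S(z\bar c),S(cU\bar zV)]=S(cU\bar cV)-S(zU\bar zV)
\]
belongs to $B$. Every replacement in the statement is a sequence of such steps,
since a required index can first be freed by moving its chord to a new index.
The last assertion is the case $(c,\bar c)=(\bar z,-z)$.
\end{proof}

\begin{lem}\label{lem:cut}
Let $w=UV$ with $|U|,|V|\ge 2$. Then
\begin{equation}\label{eq:cut}
\cl{UV}=\sum\cl{z\,V_1U_2\,z'\,U_1V_2},
\end{equation}
where the sum runs over the chords joining $U$ to $V$, with $U=U_1zU_2$ and
$V=V_1z'V_2$. In particular, the following hold for $k\ge 2$.

\noindent
$(1)$ If $w=UV$ with $|U|,|V|\ge 2$ and $U$ is closed, then $\cl{w}=0$.

\noindent
$(2)$ Let $zt$ be a factor of $w$ whose two letters do not form a chord.
Then $\cl{w}$ is the sum of two terms. In the first one, $t$ is moved to the
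place just before $z'$. In the second one, $z$ is moved to the place just after
$t'$. The first term is omitted if $z$ is unpaired, and the second if $t$ is
unpaired.

\noindent
$(3)$ If $w=t\,z'\,U\,t'\,z\,V$, then $\cl{w}=0$.
\end{lem}

\begin{proof}
All words in \eqref{eq:cut} consist of the same letters, so we may adjust signs
and assume that $z'=\bar z$ for every chord in the sum. For a new letter $c$,
we have
\[
[S(Uc),S(\bar cV)]=S(UV)+\sum S(\bar c\,V_1U_2\,c\,U_1V_2).
\]
Now \eqref{eq:cut} follows from Lemma \ref{lem:relabel}.
Statement (1) is the case of an empty sum, and (2) is the case $U=zt$.
For (3), apply (2) to the factor $zt$ of the word $z\,t\,z'\,U\,t'\,V$.
The first term is this word itself, and the second term is $w$.
\end{proof}

For letters $c_1,c_2,\ldots$ with distinct indices, we put
\[
C_1=c_1,\qquad C_{l+1}=C_l\,c_{l+1}\bar c_l .
\]
Thus $C_l\bar c_l=c_1c_2\bar c_1c_3\bar c_2\cdots c_l\bar c_{l-1}\bar c_l$ is a
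chain of $l$ chords. As in \cite{mss}, a word $C_rX\bar c_rY$ is said to be of
the \emph{standard form} if each of $X$ and $Y$ is empty or is a single
unpaired letter.

\begin{lem}\label{lem:standard}
If $k\ge 3$ and $r\ge 1$, then every class $\cl{w}$ is an integral combination
of classes of words of the standard form.
\end{lem}

\begin{proof}
Up to sign and rotation, $w$ has the form $C_lX\bar c_lY$ with $l=1$.
For any $l$, if $|X|\ge 2$, then \eqref{eq:cut} with $U=X$ reads
\begin{equation}\label{eq:grow}
\cl{C_lX\bar c_lY}=\sum\cl{C_l\,z\,\bar c_l\,Y_1X_2\,z'\,X_1Y_2},
\end{equation}
where $X=X_1zX_2$ and $Y=Y_1z'Y_2$. This equality holds trivially if $X$ is a
single end of a chord. Up to sign, each word on the right hand side has the
same form with $l+1$ in place of $l$.
We repeat this step until $X$ is empty or is a single unpaired letter.
Then $Y$ is closed. If $|Y|\ge 2$, the class vanishes by
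Lemma \ref{lem:cut} (1). Otherwise the word is of the standard form.
\end{proof}

The next lemma is the chord cycling argument of \cite[Section 5]{mss}.

\begin{lem}\label{lem:odd}
If $r\ge 3$ is odd and $w$ is of the standard form, then $\cl{w}=0$.
\end{lem}

\begin{proof}
Put $w_1=w=C_rX\bar c_rY$. For odd $j$ with $3\le j\le r$, let $w_j$ be obtained
from $w$ by moving $\bar c_1$ to the place just after $\bar c_j$.
For odd $j\le r-2$, we apply Lemma \ref{lem:cut} (2) to the factor
$\bar c_1c_{j+2}$ of $w_j$. In the first term, the ends of the chords
$c_1,\ldots,c_{j+1}$ form a closed factor, so this term vanishes.
The second term is $\cl{w_{j+2}}$. Hence $\cl{w}=\cl{w_r}$.
This class vanishes because $w_r$ has the closed factor $\bar c_1Yc_1$.
\end{proof}

\begin{lem}\label{lem:even}
If $r\ge 2$ is even and $w$ is of the standard form, then $\cl{w}=0$.
\end{lem}

\begin{proof}
(The first step) By Lemma \ref{lem:cut} (2), an unpaired letter just after an end
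$z$ can be moved to the place just before $z'$ without changing the class.
Name each gap of the cyclic word $C_r\bar c_r$ by the letter preceding it.
Since $r$ is even, these moves run through all the gaps, in the order
\[
c_1,\,c_2,\,\ldots,\,c_r,\ \
\bar c_{r-1},\,\bar c_{r-3},\,\ldots,\,\bar c_1,\ \
\bar c_r,\,\bar c_{r-2},\,\ldots,\,\bar c_2 .
\]
If $w$ has two unpaired letters, we can therefore make them adjacent, and
$\cl{w}=0$ by Lemma \ref{lem:cut} (1).
Otherwise let $h$ be the unpaired letter, or the empty word if there is none.
The class $\xi=\cl{w}$ does not depend on the gap in which $h$ is placed.

(The second step) For two crossing chords $(z,\bar z)$ and $(t,\bar t)$, put
$\varepsilon(z,t)=1$ if their ends occur in the cyclic order $z,t,\bar z,\bar t$,
and $\varepsilon(z,t)=-1$ otherwise.
Let $v$ be a word consisting of $h$ and of chords $(z_i,\bar z_i)$,
$1\le i\le r$, such that the $i$-th and $j$-th chords cross exactly when
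$|i-j|=1$. We claim that
\begin{equation}\label{eq:path}
\cl{v}=\varepsilon(z_1,z_2)\,\varepsilon(z_3,z_4)\cdots
\varepsilon(z_{r-1},z_r)\,\xi .
\end{equation}

Interchanging the ends of one chord changes the sign of both sides.
By Lemma \ref{lem:relabel}, we may thus assume that $z_i=c_i$ and
$\varepsilon(c_i,c_{i+1})=1$ for all $i$.
Suppose that $v=C_lX\bar c_lY$ with $l<r$, as is the case for $l=1$.
The only chord joining $X$ to $Y$ is $(c_{l+1},\bar c_{l+1})$, and $c_{l+1}$ lies
in $X$. So \eqref{eq:grow} has a single term, with $z=c_{l+1}$.

Passing to this term changes neither the crossings nor their signs.
Indeed, if we ignore $z$ and $z'$, we only rotate and move the closed factor
$X_1X_2$. Moreover, the cyclic words $X_1zX_2z'$, $zY_1z'Y_2$ and
$C_lz\bar c_lz'$, obtained by deleting the other letters, stay the same.
After $r-1$ steps we reach the word $C_r\bar c_r$ with $h$ inserted in some gap.
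This proves \eqref{eq:path}.

(The third step) Put $e=c_r$. For $1\le i\le r-1$, let $E_i$ be obtained from
the word $e\,h\,C_{r-1}\bar c_{r-1}$ by inserting $\bar e$ just after $c_i$.
The chords of $E_1$ cross consecutively in the order $e,c_1,\ldots,c_{r-1}$, with
all signs equal to $1$. Hence $\cl{E_1}=\xi$ by \eqref{eq:path}.
The cyclic word $E_{r-1}$ has the factors $c_{r-1}\bar e$ and $\bar c_{r-1}e$.
Hence $\cl{E_{r-1}}=0$ by Lemma \ref{lem:cut} (3).

For $1\le i\le r-2$, we apply Lemma \ref{lem:cut} (2) to the factor
$\bar e\bar c_i$ of $E_{i+1}$. This gives
\[
\cl{E_{i+1}}=\cl{K_i}+\cl{E_i},\qquad
K_i=\bar c_i\,e\,h\,C_i\,c_{i+1}\,\bar e\,\cdots ,
\]
where the dots stand for the part of $E_{i+1}$ after $\bar c_i$.
The chords of $K_i$ cross consecutively in the order
$c_1,\ldots,c_i,e,c_{i+1},\ldots,c_{r-1}$, and there are no other crossings.
All consecutive signs are $1$ except for $\varepsilon(c_i,e)=-1$.
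By \eqref{eq:path}, we get $\cl{K_i}=(-1)^i\xi$. Since $r$ is even,
\[
0=\cl{E_{r-1}}=\xi+\sum_{i=1}^{r-2}(-1)^i\xi=\xi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:symp}$]
We complete the induction on $r$.

Let $k\ge 3$. For $r=0$, Lemma \ref{lem:cut} (1) applies.
For $r\ge 1$, Lemma \ref{lem:standard} reduces the problem to words of the
standard form. Such a word has length at most $2r+2$, so $r\ge 2$.
Its class vanishes by Lemma \ref{lem:odd} or Lemma \ref{lem:even}.

Let $k\le 2$. If $w$ has an unpaired letter $z$, then
$[S(z\bar z),S(w)]=-S(w)$, so $\cl{w}=0$. Otherwise $k=0$ or $k=2$.
For $k=0$, we have $S(z\bar z)=[z\otimes z,\,\bar z\otimes\bar z]$.
For $k=2$, the word consists of two chords. We use Lemma \ref{lem:cut} (3) if they
cross, and Lemma \ref{lem:cut} (1) if they do not.

Thus the classes of all simple words vanish, and $B=\mathfrak{s}(k)$ by
Lemma \ref{lem:simple}. The theorem now follows from Lemma \ref{lem:tate}.
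\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}
By Theorems \ref{thm:low} (1) and \ref{thm:vanish}, the derivations
\[
x_ix_j\partial_{x_l},\qquad x_ix_1x_j\partial_{x_1}\qquad(1\le i,j,l\le n)
\]
form a minimal generating set of $\Der^+(T(H_n))$ for every $n\ge 2$.
Abelianization commutes with extension of scalars, so the same elements
generate, and Theorem \ref{thm:main} has the evident analogue, over any
commutative ring.
\end{remark}

\begin{remark}
Lemma \ref{lem:tate} needs no stable range. Since $M(2g,1)=2g$, it shows that
$H_1(\az^+)_k$ surjects onto $(\Z/(k+2))^{2g}$ for all $g,k\ge 1$.
Hence the integral Lie algebra $\az^+$ is not finitely generated for any $g$,
in contrast with Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
We have not removed the stable range from Theorem \ref{thm:symp}, nor from the
results of Kassabov \cite{kassabov} and of \cite[Section 4]{mss} on the free
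Lie algebra. The proof of Lemma \ref{lem:Y} uses the derivations
$x^ju\partial_x$ for arbitrary words $u$. In general these are not symplectic
and do not preserve the free Lie algebra, so the argument of
Section \ref{sec:associative} does not carry over to those two cases.
\end{remark}

\end{document}
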